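# Saturation and reversal of resonant tides of exotic compact objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** A horizonless compact object can have low-frequency modes that its companion excites during an inspiral. The standard formula for the resulting gravitational wave phase shift neglects the backreaction of the mode on the orbit and grows as the inverse of the mass ratio $q$. We include the backreaction, the radiation of the mode and its internal damping. For the equations of an isolated resonance, we prove that the phase shift is an explicit function of the quasinormal frequency and its residue, up to an error $O(q^{-2/3})$. This bound is uniform in the damping and the chirp rate, and its order is optimal. For a lossless object, the phase shift first saturates as $q$ decreases and then changes sign: the quadrupole of the mode cancels that of the orbit, and the resonance delays the merger.

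## I. Introduction and summary

Gravitational waves allow us to test whether dark compact objects have horizons [1]. One possible signature of an exotic compact object (ECO) is a spectrum of long-lived quasinormal modes (QNMs) at frequencies low enough to be swept by an inspiral. Each crossing displaces the remainder of the signal in time and so shifts its phase.

Fransen, Koekoek, Tielemans and Vercnocke [2] adapted the theory of stellar resonances [3,4] to ECOs and expressed this phase shift through QNMs and Love numbers. Their result is an advance proportional to $1/q$, where $q=M_2/M_1$ and $M_1$ is the mass of the ECO. Avitan and Brustein [5] recently found the same scaling in an effective field theory. Both calculations prescribe the orbit that drives the mode. The scaling points to extreme mass ratio inspirals (EMRIs), which Ref. [2] left open. However, a light companion is also the one whose orbit the mode disturbs most easily.

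A second approach evolves the orbit with stationary, frequency-domain fluxes [6–9]. These fluxes show a peak next to a deep minimum [10]. Sago and Tanaka [9] identified a secular dephasing at second order in the flux modulation. Cardoso and Duque [11] objected that a mode with damping rate $\gamma$ becomes stationary only if the chirp rate is below $\gamma^2$, which often fails. They called for a self-consistent treatment of the orbit and the mode.

In this paper we give such a treatment for one isolated mode and a quasi-circular orbit. There are three results.

1. The time-frequency track stays within a controlled distance of the track computed from the stationary flux, *whether or not the mode becomes stationary* (Theorem 1). This gives the closed formula (III.3), with a phase error $O(q^{-2/3})$.
2. An error of this order occurs for strong coupling and weak damping. There the whole phase shift scales as $q^{-2/3}$, with an explicit coefficient (Theorem 2).
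3. At sufficiently small $q$, a quadrupolar resonance delays the inspiral if radiation dominates the damping of the mode. The formula of Ref. [2] then has the wrong sign.

The mechanism behind the second result is known. Rathore [12] studied backreaction on white dwarf resonances. The Hamiltonian and its critical area are those of Henrard and Lemaître [13], and related sinking orbits occur for boson clouds [14]. Our contribution is the uniform estimate for the damped, radiating system and its consequences. We are not aware of an earlier statement of that estimate or of the sign reversal.

Section II derives the resonance equations by the usual leading-order averaging. The theorems, stated in Section III, are rigorous statements about those equations. Section IV applies them to ECOs, and Section V discusses what remains open. The proofs are in Appendices A–C. We set $G=c=1$.

## II. Harmonic oscillator model with backreaction

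### A. The orbit and the mode

Consider a non-spinning object and a point companion with total mass $M$, reduced mass $\mu$, separation $r$, orbital phase $\phi$ and frequency $\Omega=\dot\phi$. Let a quadrupolar mode of frequency $\omega$ respond to a tidal field of frequency $\omega'$ as [15]
$$Q_{ij}=-\frac{\lambda\,\omega^2}{\omega^2-\omega'^2}E_{ij},\qquad \lambda=\tfrac23 kM_1^5>0 .$$
Here $k$ is the strength of this particular mode. It equals the Love number if one mode dominates the response, but we do not assume that.

We represent the $m=\pm2$ part of a tensor by $T=(T_{xx}-T_{yy})/\sqrt2-i\sqrt2\,T_{xy}$. The tidal field is then $E=-3M_2e^{-2i\phi}/(\sqrt2r^3)$. The co-rotating part of the mode has quadrupole $Q=\sqrt{2\lambda\omega}\,A$ and energy $\omega|A|^2$, and $\dot A=-i\,\partial H/\partial\bar A$.

With $b=Ae^{2i\phi}$, the interaction energy is $\frac12\mathrm{Re}(\bar QE)=-2g\,\mathrm{Re}\,b$. The total quadrupole of orbit and mode is $Q_{\rm tot}=\sqrt{2\lambda\omega}\,(b_0+b)e^{-2i\phi}$. The two constants are
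$$g=\frac{3M_2}{4r^3}\sqrt{\lambda\omega},\qquad b_0=\frac{\mu r^2}{2\sqrt{\lambda\omega}} .\tag{II.1}$$

Radiation reaction acts on both the mode and the orbit through the Burke–Thorne tidal field $\frac25\,d^5Q_{\rm tot}/dt^5\simeq-\frac{2i}{5}\omega^5Q_{\rm tot}$ [16]. We also allow an internal damping rate $\gamma_i$. In terms of the detuning $\delta=2\Omega-\omega$ and the orbital angular momentum $L$,
$$\dot b=i\delta b+ig-\gamma_r(b_0+b)-\gamma_ib,\qquad \gamma_r=\tfrac15\lambda\omega^6,$$
$$\dot L=-4g\,\mathrm{Im}\,b-4\gamma_rb_0\,\mathrm{Re}(b_0+b)+(\text{other multipoles}).$$

Define $\gamma=\gamma_r+\gamma_i$, $p=\gamma_rb_0$ and $\beta=4|d\Omega/dL|=12/(\mu r^2)$. Let $\alpha$ be the value of $\dot\delta$ without the mode. Since $\dot\delta=-\beta\dot L/2$, we obtain
$$\boxed{\ \dot b=(i\delta-\gamma)b+ig-p,\qquad \dot\delta=\alpha+2\beta\,(g\,\mathrm{Im}\,b+p\,\mathrm{Re}\,b).\ }\tag{II.2}$$

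We have dropped counter-rotating terms and frozen the coefficients at their resonant values. This requires the resonance to be narrow compared with $\omega$ and with the spacing of the modes. The no-backreaction approximation would further set $\delta=\alpha t$ in the first equation.

Four combinations of the parameters will appear:
$$\delta_*=(\beta g^2)^{1/3},\qquad D_0=\frac{2\pi\beta g^2}{\alpha},\qquad s=\frac pg,\qquad f=\frac{2\beta p^2}{\alpha\gamma}=f_0\frac{\gamma_r}{\gamma}.\tag{II.3}$$
Here $f_0=2\beta\gamma_rb_0^2/\alpha$ is the fraction of the point-particle flux carried by the $(2,\pm2)$ multipole. Throughout we assume
$$\alpha,\beta,g,\gamma>0,\qquad |s|\le1,\qquad f\le f_*<1 .\tag{II.4}$$

### B. Other multipoles and strong fields

The form of (II.2) does not depend on the Newtonian derivation. Put $B=\beta(g+ip)b$ and $\rho=\beta(g+ip)^2$. Then
$$\dot B=(i\delta-\gamma)B+i\rho,\qquad\dot\delta=\alpha+2\,\mathrm{Im}\,B .\tag{II.5}$$

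Now suppose only that the orbit is quasi-circular with a fixed relation $\Omega(L)$, and that the torque comes from the retarded linear field of the companion. A simple pole of the Green function at $\omega_{\rm QNM}=\omega-i\gamma$ contributes a torque proportional to the imaginary part of
$$B=i\rho\,e^{im\phi(t)}\int_{-\infty}^te^{-i\omega_{\rm QNM}(t-t')}e^{-im\phi(t')}dt' ,$$
where $\rho$ is a complex residue. This $B$ obeys (II.5) with $\delta=m\Omega-\omega$.

The parameters $\alpha$, $\gamma$ and $\rho$ can therefore be read off a stationary relativistic flux, for any multipole. The condition $|s|\le1$ means $\mathrm{Re}\,\rho\ge0$. The condition $f<1$ means that the total stationary flux is positive at every detuning, as (III.1) below shows.

### C. The phase shift

We consider solutions that are unexcited at early times, $b\to0$ as $t\to-\infty$. The frequency gained in the crossing is
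$$D=\lim\big[\delta(t_2)-\delta(t_1)-\alpha(t_2-t_1)\big],\tag{II.6}$$
where $t_1\to-\infty$ and $t_2\to\infty$ with $\delta(t_2)=-\delta(t_1)$. The symmetric limit removes the logarithm produced by the off-resonant tide.

The inspiral is advanced by a time $D/\alpha$. In the convention of Refs. [2,4], the phase shift is
$$\Delta\Phi=2\Omega\,D/\alpha .\tag{II.7}$$
For weak coupling, $\alpha\gg\delta_*^2$, first-order perturbation theory gives $D=D_0(1-s^2)$. Apart from the small correction $s^2$, this is the known no-backreaction result.

## III. Crossing a resonance

### A. The stationary flux

At fixed detuning the mode settles at $b=(ig-p)/(\gamma-i\delta)$. The corresponding chirp rate has a Fano profile [17],
$$S(\delta)=\alpha\,\frac{(\delta-a)^2+w^2}{\delta^2+\gamma^2},\qquad a=\frac{sD_0}{\pi},\qquad w^2=(1-f)\,\gamma\Big(\gamma+\frac{D_0}{\pi}\Big).\tag{III.1}$$

An orbit obeying $\dot\delta=S(\delta)$ would keep $\Theta(\delta)-\alpha t$ constant, where $\Theta'=\alpha/S$. Integration gives
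$$\Theta(\delta)=\delta+a\log\big[(\delta-a)^2+w^2\big]-\frac{D_{\rm ad}}{\pi}\arctan\frac{\delta-a}{w},\tag{III.2}$$
with $D_{\rm ad}=\pi(w^2-a^2-\gamma^2)/w$. Using $a^2=f\gamma D_0/\pi$ and $s^2D_0/\pi=f\gamma$, this is
$$\boxed{\ D_{\rm ad}=D_0\,\frac{1-2f-s^2}{\sqrt{(1-f)\,\big(1+D_0/\pi\gamma\big)}}.\ }\tag{III.3}$$

### B. A uniform error bound

The true mode amplitude need not resemble its stationary value. The orbit can jump across the peak and leave the mode ringing. Nevertheless, the following holds.

**Theorem 1.** *Assume (II.4). Unexcited solutions of (II.2) exist. There is a constant $C$, depending only on $f_*$, such that every unexcited solution satisfies*
$$\beta|b|^2\le C\delta_*,\qquad\big|\Theta(\delta(t_2))-\Theta(\delta(t_1))-\alpha(t_2-t_1)\big|\le C\delta_*\tag{III.4}$$
*for all $t_1,t_2$. The limit (II.6) exists, and*
$$|D-D_{\rm ad}|\le C\delta_* .\tag{III.5}$$

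No relation between $\alpha$, $\gamma$ and $\delta_*$ is assumed. The reason for the bound is that angular momentum stored in the mode raises the orbital frequency and so detunes the drive. This limits the stored amount to a frequency equivalent of order $\delta_*$. The proof shows that the stationary calculation errs by no more than this order.

For a given object and resonance, $\beta\propto1/q$, $g\propto q$ and $\alpha\propto q$ as $q\to0$. Hence $D_{\rm ad}$ tends to a constant while $\delta_*\propto q^{1/3}$, and
$$\Delta\Phi=\frac{2\Omega D_{\rm ad}}{\alpha}+O(q^{-2/3}),\tag{III.6}$$
with a leading term of order $1/q$.

Theorem 1 also answers the question raised in Ref. [11]. The condition $\alpha\lesssim\gamma^2$ given there is needed for the resonant peak to develop, but it is not needed for the phase. The stationary flux gives the correct phase shift as soon as $|D_{\rm ad}|\gg\delta_*$. For a narrow line, $\gamma\ll D_0$, and away from the zero of (III.3), this means
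$$\alpha\ll\gamma\,\delta_* .$$
This is a much weaker requirement when $\gamma\ll\delta_*$.

### C. Saturation

The order of the bound (III.5) cannot be lowered.

**Theorem 2.** *Assume (II.4), and let $\alpha/\delta_*^2\to0$ and $\gamma\delta_*/\alpha\to0$. Then*
$$D_{\rm ad}/\delta_*\to0,\qquad D/\delta_*\to3\cdot2^{1/3}.\tag{III.7}$$

In this regime the mode follows its equilibrium until that equilibrium disappears. It is then released into a free oscillation whose size is independent of the chirp rate. Both existing methods fail here: $D_0$ is parametrically too large and $|D_{\rm ad}|$ is parametrically too small.

## IV. Resonances of exotic compact objects

### A. Advance or delay

Suppose that $1-2f-s^2\neq0$ in the limit $q\to0$. By (III.6), this quantity fixes the sign of $\Delta\Phi$ at sufficiently small $q$. Neglecting $s^2$, the resonance **delays** the inspiral precisely when
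$$\gamma_i<(2f_0-1)\,\gamma_r .\tag{IV.1}$$
A lossless quadrupolar mode satisfies this condition, because $f_0$ is close to one.

The delay has a simple origin. Just above resonance, at $\delta=\delta_0\equiv g/b_0$, a lossless mode has $b=-b_0$. The total quadrupole vanishes there, and only the other multipoles drive the inspiral. The orbit loses more time in this minimum than it gains in the peak. A calculation linear in the excess flux misses the effect, because the elapsed time is the integral of the *inverse* flux.

The minimum is present in full general relativity. For one of the stellar models of Pons et al. [10], the $(2,2)$ flux at $r=10M$ is $0.4\%$ of the black hole value (their Table II).

Internal damping works in the opposite direction. For $s\ne0$, Eq. (III.3) can be written as
$$D_{\rm ad}=2|s|D_0\,\partial_f\sqrt{(1-f)(f+s^2)} .$$
The square root is concave in $f$. Thus $D_{\rm ad}$ increases monotonically with $\gamma_i$, and it tends to the no-backreaction value $D_0(1-s^2)$.

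### B. Three ranges of mass ratio

We now take a lossless quadrupolar mode and $q\ll1$. We work to leading order in $v=(M\Omega)^{1/3}$, evaluated at resonance. With $\kappa=\lambda/r^5=\frac23kv^{10}$, Section II A gives
$$\alpha=\tfrac{48}{5}qv^5\omega^2,\qquad\delta_*^3=\tfrac{27}{16}q\kappa\,\omega^3,\qquad\delta_0=\tfrac32\kappa\omega,\qquad s=\frac{\gamma_r}{\delta_0}=\tfrac{64}{15}v^5 .$$
The current quadrupole and the mass octupole give [16]
$$1-f_0=\big(\tfrac1{36}+\tfrac{1367}{1008}\big)v^2=\tfrac{155}{112}v^2 .$$
The assumptions (II.4) therefore hold at any fixed $v$ outside the innermost stable orbit.

The two parameters of Theorem 2 become
$$\frac{\alpha}{\delta_*^2}=\Big(\frac q{q_1}\Big)^{1/3},\qquad\frac{\gamma\delta_*}{\alpha}=\frac12\Big(\frac{q_2}{q}\Big)^{2/3},$$
where
$$q_1=\frac{\kappa^2}{4s^3}\simeq1.4\times10^{-3}\,k^2v^5,\qquad q_2=2\kappa^2=\tfrac89k^2v^{20}.$$
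The phase shift is then
$$\Delta\Phi\simeq\begin{cases}\dfrac{25\pi}{1024}\,\dfrac kq, & q\gg q_1,\\[3mm]\dfrac{15}{32}\Big(\dfrac{2k}{3}\Big)^{1/3}\dfrac{1}{v^{5/3}\,q^{2/3}}, & q_2\ll q\ll q_1,\\[3mm]-\dfrac{5\pi}{48}\sqrt{\dfrac{112}{155}}\;\dfrac{k\,v^4}{q}, & q\ll q_2 .\end{cases}\tag{IV.2}$$

The first line is the known result. It has the form found in Ref. [2], with the numerical coefficient of Lai [3]. The second line is Theorem 2 and the third is Theorem 1. The ratio of the third line to the first is $-3.6\,v^4$, so the extrapolated linear formula fails in both sign and size.

For a lossless object the relation $\gamma=\lambda\omega^6/5$ eliminates $k$. All three lines then depend on the object only through its mass and the complex QNM frequency.

### C. Two examples

*A fluid-like object.* A Newtonian incompressible body of radius $R_1$ has $\lambda=R_1^5/2$ and $\omega^2=4M_1/5R_1^3$. The resonance lies at $r^3=5R_1^3$, so $\kappa\simeq0.034$ and $q_2\simeq2\times10^{-3}$.

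The EMRI range $q\sim10^{-6}$–$10^{-4}$ thus lies below $q_2$, on the side of the delay. At $v^2=0.1$, the third line of (IV.2) is smaller in magnitude than the first by a factor of about thirty. The stationarity condition $\alpha=\gamma^2$ is met only at $q=sq_2/2$, about 150 times below $q_2$.

*A reflecting shell.* Put a perfect mirror at $r_0=2M_1(1+\epsilon)$, as in Ref. [2]. The round-trip time in the cavity is $4M_1|\log\epsilon|$, and the barrier transmits a fraction $\frac{256}{225}(M_1\omega)^6$ of the energy on each trip [11]. Equating the resulting energy decay rate to $2\gamma_r$ gives
$$k=\frac{16}{15|\log\epsilon|}.$$
For $|\log\epsilon|=20$ the lowest mode has $v\simeq0.34$, and so $q_1\simeq2\times10^{-8}$. For this model, neglecting backreaction is justified at the mass ratios considered in Ref. [2] and for typical EMRIs.

## V. Outlook

We have determined the phase shift of an isolated tidal resonance with the orbit and the mode evolved together. Equation (III.3) holds up to an error of order $\delta_*$ for all parameters satisfying (II.4), and Theorem 2 gives the leading behaviour where that error dominates. A search for resonances in EMRIs should therefore allow both signs of $\Delta\Phi$. It should also not convert a measured shift into a Love number with the linear formula unless $q\gg q_1$.

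Several questions remain. We have not computed the constant $C$, which our proof allows to grow as $f_*\to1$. Near the crossovers $q\sim q_1$ and $q\sim q_2$ we have only the bound (III.5), so we have not located the zero of $\Delta\Phi$ precisely. The reduction to (II.2) is a leading-order approximation, and we have not bounded its corrections. Modes of spinning objects can have negative energy and can capture the orbit, which takes them outside (II.4). Finally, we have made no detectability forecast. The track (III.2) could serve as the waveform model for one.

## Appendix A: Bounds on the mode amplitude

We measure frequencies in units of $\delta_*$ and $b$ in units of $g/\delta_*$. Define $N=|b|^2$ and $x=\delta-N$. Equations (II.2) become
$$\dot b=[i(x+N)-\gamma]b+i-s,\qquad\dot x=R(b)\equiv\alpha+4s\,\mathrm{Re}\,b+2\gamma N .\tag{A.1}$$
Since $2s^2=f\alpha\gamma$, we have
$$R=(1-f)\alpha+2\gamma|b+s/\gamma|^2,\qquad R\ge(1-\sqrt f)(\alpha+2\gamma N).\tag{A.2}$$
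Thus $x$ increases strictly, and
$$\alpha,\quad\gamma N,\quad\sqrt{\alpha\gamma}\,|b|\ \le\ C\dot x .\tag{A.3}$$
Here and below, $C$ and all implied constants depend only on $f_*$.

Let $c(x)=(i-s)/(\gamma-ix)$ be the stationary response, so that $S(x)=R(c(x))$. It obeys
$$|c|\le\sqrt2/|x|,\qquad|c'|\le\sqrt2/x^2,\qquad\gamma|c|\le\sqrt2 .$$
With $u=b-c(x)$, the mode equation reads
$$\dot b=(ix-\gamma)u+iNb .\tag{A.4}$$
From it we find
$$\tfrac{d}{dt}|u|^2=-2\gamma|u|^2+2N\,\mathrm{Im}(\bar cb)-2\,\mathrm{Re}(\bar uc')\dot x,$$
$$\dot N=-2\gamma\,\mathrm{Re}(\bar bu)-2x\,\mathrm{Im}(\bar cb).$$
We eliminate the oscillating term $\mathrm{Im}(\bar cb)$ between these two equations. For $x\neq0$, the function $W=|u|^2+N^2/2x$ then satisfies the exact identity
$$\dot W+2\gamma|u|^2=-\frac{2\gamma N}{x}\mathrm{Re}(\bar bu)-\Big[2\,\mathrm{Re}(\bar uc')+\frac{N^2}{2x^2}\Big]\dot x .\tag{A.5}$$

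**Lemma 1.** *There is an $X_0$, depending only on $f_*$, with the following properties. Every unexcited solution has $N\le C$ throughout, and $N\to0$ as $x\to\infty$. For every $X\ge X_0$,*
$$N|_{x=-X}+\int_{x\le-X}\gamma|u|^2dt\le\frac CX,\qquad\int_{x\ge X}2\gamma|u|^2dt=N|_{x=X}+O(1/X).\tag{A.6}$$

*Proof.* We treat three ranges of $x$ in turn.

(i) Let $x\le-2$, and suppose that $N\le1$ up to the time considered. This holds initially. By (A.3),
$$\frac{2\gamma N|b||u|}{|x|}\le\gamma|u|^2+\frac{\gamma N^3}{x^2}\le\gamma|u|^2+\frac{C\dot x}{x^2}.$$
Equation (A.5) then gives $\dot W+\gamma|u|^2\le C\dot x/x^2$. We integrate from $x=-\infty$, where $W=0$, and use $|u|^2\le W+1/(2|x|)$. This yields
$$|u|^2+\int\gamma|u|^2dt\le C/|x| ,$$
and hence $N\le C/|x|$. Choose $X_0\geq2$ so that this last bound is below one for $x\le-X_0$. By continuity, the supposition $N\le1$ then holds on all of $x\le-X_0$. This proves the first part of (A.6).

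(ii) Let $|x|\le X_0$ and define
$$H(b;x)=xN+\tfrac12N^2+2\,\mathrm{Re}\,b,\qquad\text{so that}\quad\dot b=i\,\partial_{\bar b}H-\gamma b-s .\tag{A.7}$$
Its rate of change is
$$\dot H=N\dot x-2\gamma\big[(x+N)N+\mathrm{Re}\,b\big]-2s\big[(x+N)\mathrm{Re}\,b+1\big].\tag{A.8}$$
When $N\ge1$, the second term is at most $2\gamma N(X_0+1)$, and the third is at most $2|s||b|(X_0+N+1)$. Since $|s|\le\sqrt{\alpha\gamma}$, (A.3) gives $dH/dx\le C(N+1)$. Moreover, $N\le H+C$ always, and $H\le C$ when $N\le1$. Gronwall's inequality in $x$ therefore bounds $H$, and with it $N$.

(iii) Let $x\ge X_0$. Here $W\ge|u|^2$ and $\mathrm{Re}(\bar bu)\ge-|c|^2/4$. Equations (A.3) and (A.5) give
$$\dot W+2\gamma|u|^2\le C(1+\sqrt W)\,\dot x/x^2 .$$
Since $1/x^2$ is integrable, $W$, $N$ and $\int\gamma|u|^2dt$ are all bounded by $C$.

It follows that $N|b||u|\le C|u|^2+CN|c|$. The right side of (A.5) is therefore at most $C\gamma|u|^2/x+C\dot x/x^2$ in modulus, and its integral over $x\ge X$ is $O(1/X)$. Hence $W$ converges, and so does $|u|^2$. The limit is zero, because $\int\gamma|u|^2dt$ is finite over an infinite time. Integrating (A.5) and using $W=N+O(1/X)$ at $x=X$ gives the second part of (A.6). ∎

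The same estimates hold for the solution started from $b=c(-n)$ at $x=-n$, because it has $W\le0$ initially. By the Arzelà–Ascoli theorem, a subsequence of these solutions converges as $n\to\infty$, locally uniformly in $x$. The limit is an unexcited solution, so such solutions exist.

## Appendix B: Proof of Theorem 1

Define $\mathcal E=\Theta(x)-\alpha t$. We have $0<\Theta'=\alpha/S\le1/(1-f)$ and $0\le\delta-x\le C$. It therefore suffices to bound the change of $\mathcal E$ and to show that $\mathcal E$ has limits at both ends. Since $N\to0$ at both ends, (II.6) and (III.2) then give
$$D-D_{\rm ad}=\mathcal E(+\infty)-\mathcal E(-\infty).\tag{B.1}$$

On $|x|\le X_0$ we use
$$\frac{d\mathcal E}{dx}=\frac\alpha S-\frac\alpha R .\tag{B.2}$$
Both terms lie between $0$ and $1/(1-f)$, so this range contributes at most $C$.

On the two tails we expand $R$ about $c$, which is exact because $R$ is quadratic:
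$$\dot{\mathcal E}=\frac\alpha S(R-S)=\frac\alpha S\,2\gamma|u|^2+\mathrm{Re}(\bar\chi u),\qquad\chi=\frac{4\alpha(s+\gamma c)}{S}.\tag{B.3}$$
By Lemma 1, the first term is integrable, with integral at most $C$. The second term is controlled by the following lemma.

**Lemma 2.** *For $X\ge X_0$, the integral of $\bar\chi u$ over any time interval on which $|x|\ge X$ is $O(X^{-1/2})$.*

*Proof.* We have $|\chi|\le C$. Equation (A.2) gives $S\ge2|s+\gamma c|^2/\gamma$, so we also have $|\chi|\le C\sqrt{\alpha\gamma}$. Put $\psi=\bar\chi/(\gamma-ix)$. By (A.4),
$$\int\bar\chi u\,dt=-\int\psi\,db+i\int\psi Nb\,dt .$$

The real and imaginary parts of $\psi$ are rational functions of $x$ whose degrees are bounded independently of the parameters. They therefore have a bounded number of intervals of monotonicity. Since $|\psi|\le C/|x|$, the total variation of $\psi$ on $|x|\ge X$ is at most $C/X$. As $x$ is monotone and $b$ is bounded, integration by parts shows that the first integral is $O(1/X)$.

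For the second integral, $|b|\le|u|+|c|$ and (A.3) give
$$|\psi Nb|\le C\,\frac{\sqrt{\alpha\gamma}\,N(|u|+|c|)}{|x|}\le C\sqrt\gamma\,|u|\,\frac{\sqrt\alpha}{|x|}+\frac{C\dot x}{x^2}.$$
The last term integrates to $O(1/X)$. By the Cauchy–Schwarz inequality, the other term integrates to at most
$$C\Big(\int\gamma|u|^2dt\Big)^{1/2}\Big(\int\frac{\alpha\,dt}{x^2}\Big)^{1/2}\le CX^{-1/2},$$
where we used Lemma 1 and $\alpha\,dt\le C\,dx$. ∎

Thus $\mathcal E$ changes by at most $C$ on any interval, and it satisfies the Cauchy criterion at both ends. Restoring units proves Theorem 1. ∎

## Appendix C: Proof of Theorem 2

In the units of Appendix A, the hypotheses are $\alpha\to0$ and $\gamma=o(\alpha)$. They imply $s=o(\alpha)$ and $a,w\to0$. Since $a^2$ and $\gamma^2$ are at most $Cw^2$, we have $|D_{\rm ad}|\le Cw\to0$.

**Reduction to the amplitude after the crossing.** Fix $X\ge X_0$. Lemma 1 gives $R=\alpha(1+o(1))$ uniformly. Also $\alpha/S\to1$ boundedly for $x\ne0$, and uniformly for $|x|\ge X$. The integral of (B.2) over $|x|\le X$ therefore tends to zero. Equations (B.1), (B.3) and (A.6), together with Lemma 2, give
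$$D=N|_{x=X}+O(X^{-1/2})+o(1).\tag{C.1}$$

On $|x|\le X$ the motion obeys $\dot b=i\partial_{\bar b}H+o(\alpha)$ and $\dot x=\alpha(1+o(1))$. We use the classical adiabatic theorem [18]. It concerns a smooth Hamiltonian with one degree of freedom and a slowly varying parameter, on a compact region filled by closed orbits and possibly a nondegenerate centre. The area enclosed by the instantaneous orbit then changes by $O(\alpha)$ over a time $O(1/\alpha)$. Our additional $o(\alpha)$ terms change the area by $o(1)$ over this time.

The critical points of $H$ are the real roots of $b^3+xb+1=0$. For $x<x_c=-3\cdot2^{-2/3}$, the smallest positive root $b_1(x)$ is a nondegenerate maximum. At $x_c$ it merges with the saddle at $b_c=2^{-1/3}$. For $x>x_c$, the only critical point is a nondegenerate minimum, and all higher level sets are simple closed curves.

**Before the merging.** At $x=-X'$ with $X'$ large, Lemma 1 puts the solution within $O(X'^{-1/2})$ of $b_1$. The level curves there are nearly circular, so the enclosed area is $O(1/X')$. Fix $\eta>0$ and apply the adiabatic theorem on $[-X',x_c-\eta]$. Since $X'$ is arbitrary, we obtain $b\to b_1(x_c-\eta)$ at $x=x_c-\eta$.

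**Across the merging.** By (A.8), $dH/dx=N+o(1)$, which is bounded. Hence, at $x=x_c+\eta$,
$$H=H_c+O(\eta)+o(1),\qquad H_c=H(b_c;x_c).$$
The area of the set $\{b:H(b;x)\le h\}$ is continuous in $(h,x)$, because the level sets of a nonconstant polynomial have measure zero. To evaluate it at $(H_c,x_c)$, write $b=b_c(1+\varrho e^{i\theta})$. Then
$$H(b;x_c)-H_c=\tfrac12b_c^4\,\varrho^2\big[(\varrho+2\cos\theta)^2-4\big].$$
The sublevel set is the cardioid $\varrho\le2(1-\cos\theta)$, the critical curve of Ref. [13]. Its area in the $b$-plane is $6\pi b_c^2=3\cdot2^{1/3}\pi$.

**After the merging.** Apply the adiabatic theorem on $[x_c+\eta,X]$, and then let $\eta\to0$. The area enclosed at $x=X$ tends to $3\cdot2^{1/3}\pi$. On bounded sets $H/X=N+O(1/X)$, so this area also equals $\pi N|_{x=X}+O(1/X)$. Inserting this in (C.1) and letting $X\to\infty$ gives $D\to3\cdot2^{1/3}$. ∎
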